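\documentclass[aps,preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Limits on Vector Unparticles from M{\o}ller Scattering
with Unknown Contact Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study vector unparticle exchange in polarized M{\o}ller scattering
when unknown heavy states also contribute. Using analyticity, crossing
and unitarity, we bound the heavy contribution in the physical region
to all orders in the derivative expansion. We show that, in a
difference of measurements at two energies, it can only add to the
unparticle signal. This gives limits on
$\lambda=(\lambda_V^2+\lambda_A^2)^{1/2}$ that contact interactions
cannot cancel. They hold for every scale dimension $d_U>1$, including
the range $d_U\geq3$ required in a unitary conformal theory. For
$\Lambda_U=1$ TeV, $\sqrt{s}\leq500$ GeV and a total luminosity of
$500\,\mathrm{fb}^{-1}$, the expected statistical limits at $95\%$
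confidence level are $\lambda<0.0044$, $0.032$ and $19$ for $d_U=1.1$,
$1.5$ and $3$. For $d_U\leq1.5$ the limits on $\lambda_A$ are stronger
than those found earlier with all contact terms set to zero.
\end{abstract}

\maketitle

\section{Introduction}

Georgi \cite{Georgi,Georgi2} suggested that the Standard Model (SM) may
be coupled through heavy messengers to a sector with an infrared fixed
point \cite{BZ}. Below a scale $\Lambda_U$ this sector is described by
unparticle operators. A vector operator of scale dimension $d_U$
couples to electrons through
\begin{eqnarray}
\frac{1}{\Lambda_U^{d_U-1}}\,\bar e\gamma_\mu
(\lambda_V+\lambda_A\gamma_5)e\,O_U^\mu .
\label{coupling}
\end{eqnarray}
Its propagator \cite{Georgi2,Cheung} is a superposition of massive
spin-1 propagators \cite{Stephanov}. In terms of the squared mass $z$,
the spectral density seen by electrons of helicity $h=L,R$ is
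\begin{eqnarray}
\rho_h(z)=\lambda_h^2\,n\,\frac{z^{d_U-2}}{\Lambda_U^{2d_U-2}},
\qquad \lambda_{R,L}=\lambda_V\pm\lambda_A ,
\label{rho}
\end{eqnarray}
where Georgi's phase space factor $A_{d_U}$ enters through
\begin{eqnarray}
n=\frac{A_{d_U}}{2\pi}
=\frac{(16\pi^2)^{1-d_U}}{\Gamma(d_U)\Gamma(d_U-1)} .
\label{n}
\end{eqnarray}

\c{S}ahin and \c{S}ahin \cite{Sahin} derived expected limits on
$\lambda_V$ and $\lambda_A$ from the unpolarized M{\o}ller cross
section. They took one coupling at a time, $1.1\leq d_U\leq1.7$, and no
other new interaction. The parity violating M{\o}ller asymmetry has
also been studied \cite{Ozansoy}, but it is insensitive to purely
vector or purely axial couplings. For exact scale invariance and
$d_U<2$, positronium decays and astrophysics are much more restrictive
than colliders \cite{Liao,Astro}. These constraints are evaded if the
spectrum has a gap $\mu\gtrsim1$ GeV \cite{Fox,Barger}. Collider data,
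such as the LEP single photon rate, then become relevant \cite{Barger}.

Grinstein, Intriligator and Rothstein \cite{GIR} raised two objections
to limits based on virtual exchange. First, a gauge invariant primary
vector in a unitary conformal theory has $d_U\geq3$ \cite{Mack}.
Second, the messengers generate four-fermion contact interactions,
which in this range generally dominate the unparticle term. Contino,
Max and Mishra \cite{Contino} estimated the smallest natural size of
such interactions. Their actual values depend on the ultraviolet
theory, and they can cancel the signal in a total cross section for any
$d_U$.

Dispersion relations restrict the contact terms \cite{Adams}. Fuks,
Liu, Zhang and Zhou \cite{Fuks} used the positivity of dimension-eight
four-electron operators to exclude heavy states in a way that
cancellations cannot undo. That analysis uses a truncated operator
expansion and takes all new states to be heavy. Unparticles have masses
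below the collision energy, and a limit on them must control the whole
series of contact terms at finite scattering angle.

In this work we obtain such a limit. We adopt the idea of Ref.\
\cite{Fuks} that positivity forbids cancellations, and we use two known
tools. The subtraction function of a fixed-$t$ dispersion relation is
eliminated by crossing, as in Roy's equations \cite{Roy}. The partial
waves at finite $t$ are controlled by the boundedness of the angular
functions, as done by Bellazzini, Riembau and Riva \cite{BRR}. The use
of polarized M{\o}ller scattering to separate chiral couplings is also
well known \cite{Polarized}. To our knowledge, the inequalities
(\ref{twosided}) and (\ref{main}) below and the limits that follow from
them are new.

\section{Cross sections for polarized M{\o}ller scattering}

We neglect the electron mass and consider
$e^-_he^-_h\to e^-_he^-_h$. The $P^\mu P^\nu$ term of a vector
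propagator does not contribute, so the transverse propagator of Ref.\
\cite{Georgi2} and the conformal one of Ref.\ \cite{GIR} give the same
result. After removing the spinor phase, the amplitude is
\begin{eqnarray}
{\cal M}_h=-2s\,G_h(s,t),\qquad G_h=S_h+U_h+R_h ,
\label{amp}
\end{eqnarray}
where
\begin{eqnarray}
S_h&=&-e^2\left(\frac1t+\frac1u\right)
+g_h^2\left(\frac{1}{m_Z^2-t}+\frac{1}{m_Z^2-u}\right),\\
U_h&=&\int_0^{M^2}dz\,\rho_h(z)
\left(\frac{1}{z-t}+\frac{1}{z-u}\right).
\label{U}
\end{eqnarray}
Here $e$ and $g_h$ are the physical photon and $Z$ couplings, which we
take as known. The term $U_h$ describes the new neutral spin-1 states
lighter than a mass $M$. The remainder $R_h$ contains all heavier
states and all contact interactions. Each of the three terms is
symmetric under $t\leftrightarrow u$.

We make the following assumptions.
\begin{enumerate}
\item[(i)] The new interactions conserve electron chirality. Below $M$,
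the only new states in the $e^-e^-$ and $e^-e^+$ channels are those in
$U_h$. Loops of SM particles and real emission are neglected, as in
Ref.\ \cite{Sahin}.
\item[(ii)] At fixed $t$ with $-M^2/4\leq t\leq0$, $R_h$ is real
analytic in $s$ apart from the cuts $s\geq M^2$ and $u\geq M^2$. Its
discontinuities are those of a unitary amplitude.
\item[(iii)] At these values of $t$, $R_h/s\to0$ as $|s|\to\infty$.
This is the usual condition ${\cal M}/s^2\to0$, which is weaker than
the Froissart--Martin bound \cite{Froissart}.
\end{enumerate}
Conditions (ii) and (iii) are the standard hypotheses of positivity
bounds. The heavy states may have any spin, may be doubly charged, and
may enter at tree level or through loops. If the power law (\ref{rho})
continues above $M^2$, that part of the spectrum is included in $R_h$.

Since the final electrons are identical, we use the variable
$x=(1+|\cos\theta|)/2$ and choose $t=-xs$, $u=-(1-x)s$. For $s<M^2$ the
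function $G_h$ is real, and the cross section is
\begin{eqnarray}
\frac{d\sigma_h}{dx}=\frac{s}{4\pi}\,G_h^2 .
\label{xsec}
\end{eqnarray}
We take $G_h>0$, which holds unless the new terms are as large as the
SM amplitude. The square root of the cross section is then linear in
$U_h$ and $R_h$.

We keep the cut $|\cos\theta|<0.9$ of Ref.\ \cite{Sahin} and denote the
angular average by a bar:
\begin{eqnarray}
\bar G_h(s)=\frac1w\int_{0.5}^{0.95}dx\,G_h(s,-xs),\qquad w=0.45 .
\end{eqnarray}
Eq.\ (\ref{U}) gives
\begin{eqnarray}
\bar U_h(s)=\int_0^{M^2}dz\,\rho_h(z)\,k(z,s),\qquad
k(z,s)=\frac1w\int_{0.05}^{0.95}\frac{dx}{z+xs} .
\label{Ubar}
\end{eqnarray}
The kernel $k$ is positive and strictly decreasing in $s$. Thus the
light states raise the amplitude, by an amount that falls with energy.

The increase itself can be hidden. A doubly charged scalar of squared
mass $z_0\geq M^2$ gives $R_h=-\gamma_h/(z_0-s)$ with $\gamma_h>0$, and
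a suitable $\gamma_h$ restores the SM total cross section at any one
energy. We show next that the fall with energy cannot be hidden.

\section{Bounds on the contact interactions}

We drop the label $h$ in this section. Let $c=R(0,0)$ and
$g=-\partial_sR(s,0)|_{s=0}$. These are the coefficients of the
dimension-six and dimension-eight contact terms. Under assumptions
(i)--(iii) we have $g\geq0$, and the complete heavy contribution obeys
\begin{eqnarray}
\frac{3}{10}\,g\,s\;\leq\;c-\bar R(s)\;\leq\;\frac{g\,s}{1-s/M^2},
\qquad 0<s\leq\frac{M^2}{4} .
\label{twosided}
\end{eqnarray}

To prove this, fix $t=-q$ with $0\leq q\leq M^2/4$. Both cuts lie in
physical regions. At squared energy $z\geq M^2$ the scattering angle in
either channel is given by $\cos\theta=1-2q/z$.

The $s$-channel process $e^-e^-\to e^-e^-$ has zero helicity difference,
so it is expanded in the Legendre polynomials $P_J$. The $u$-channel
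process is elastic $e^-e^+$ scattering with helicity difference one,
and it is expanded in the Wigner functions $d^J_{11}$ \cite{JW}. By
unitarity the imaginary parts of the partial waves of ${\cal M}$ are
nonnegative in both channels. The prefactor $-2s$ in (\ref{amp}) equals
$-2z$ on the first cut and $2(z-q)$ on the second. Therefore
\begin{eqnarray}
{\rm Im}\,R\big|_{s=z+i0}&=&-\pi\sum_{J\,\rm even}\alpha_J(z)\,P_J ,\\
{\rm Im}\,R\big|_{u=z+i0}&=&\frac{\pi z}{z-q}
\sum_{J\geq1}\beta_J(z)\,d^J_{11} ,
\end{eqnarray}
with $\alpha_J,\beta_J\geq0$. Poles are included as delta functions in
these densities.

By (iii) one subtraction is enough. We make it at $u=0$, where $s=q$:
\begin{eqnarray}
R(s,-q)=R(q,-q)-(s-q)\sum_J\int_{M^2}^\infty\frac{dz}{z-q}
\left[\frac{\alpha_JP_J}{z-s}
+\frac{\beta_J\,d^J_{11}}{z+s-q}\right].
\label{disp}
\end{eqnarray}
At $q=0$ all angular functions equal one, and this becomes
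\begin{eqnarray}
R(s,0)=c-s\sum_J\int_{M^2}^\infty\frac{dz}{z}
\left[\frac{\alpha_J}{z-s}+\frac{\beta_J}{z+s}\right].
\label{forward}
\end{eqnarray}
In particular,
\begin{eqnarray}
g=\sum_J\int_{M^2}^\infty\frac{dz}{z^2}\,(\alpha_J+\beta_J)\geq0 .
\label{g}
\end{eqnarray}

The symmetry $t\leftrightarrow u$ gives $R(q,-q)=R(q,0)$. The
subtraction term in (\ref{disp}) is therefore determined by
(\ref{forward}). Setting $q=xs$ and $y=s/z$, we obtain
\begin{eqnarray}
c-R(s,-xs)=s\sum_J\int_{M^2}^\infty\frac{dz}{z^2}
\left[\alpha_JK^s_J+\beta_JK^u_J\right],
\label{rep}
\end{eqnarray}
where
\begin{eqnarray}
K^s_J&=&\frac{x}{1-xy}+\frac{(1-x)\,P_J}{(1-y)(1-xy)} ,\\
K^u_J&=&\frac{x}{1+xy}+\frac{(1-x)\,d^J_{11}}{E} ,\\
E&=&(1-xy)(1+y-xy)=1-(2x-1)y-x(1-x)y^2 .
\end{eqnarray}
Here $0<y\leq1/4$ and $1/2\leq x\leq0.95$. The angular functions
oscillate as $J$ varies, but they are multiplied by the smaller weight
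$1-x$. We need only $|P_J|\leq1$ and $|d^J_{11}|\leq1$, which hold
because both are elements of unitary rotation matrices. These bounds
and (\ref{g}) also make the sums and integrals in (\ref{rep})
absolutely convergent.

For the upper bound we replace the angular functions by $+1$. Since
$E-(1-y)=(1-x)y(2-xy)\geq0$, we find
\begin{eqnarray}
K^s_J\leq\frac{1}{1-y},\qquad
K^u_J\leq x+\frac{1-x}{1-y}\leq\frac{1}{1-y} .
\end{eqnarray}
With $y\leq s/M^2$, Eqs.\ (\ref{g}) and (\ref{rep}) give the right side
of (\ref{twosided}).

For the lower bound we replace the angular functions by $-1$. In the
$s$ channel,
\begin{eqnarray}
K^s_J\geq\frac{1}{1-y}\left[1-\frac{2(1-x)}{1-xy}\right].
\end{eqnarray}
We use $1-xy\geq1-0.95y$ and the mean value $0.275$ of $1-x$. Then
\begin{eqnarray}
\bar K^s_J\geq\frac{0.45-0.95y}{(1-y)(1-0.95y)}\geq\frac{3}{10} .
\label{lows}
\end{eqnarray}
The last step is equivalent to $0.15-0.365y-0.285y^2\geq0$. This
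polynomial decreases with $y$ and exceeds $0.04$ at $y=1/4$.

In the $u$ channel, $K^u_J\geq x/(1+xy)-(1-x)/E$. For $x\geq1/2$ both
$x/(1+xy)$ and $E$ decrease with $y$. The bound is thus smallest at
$y=1/4$, so that
\begin{eqnarray}
K^u_J\geq4-\frac{16}{4+x}+\frac{48}{4-x}-\frac{64}{5-x} .
\end{eqnarray}
Averaging over $x$ gives
\begin{eqnarray}
\bar K^u_J\geq\frac{1}{0.45}\left[\frac95-16\ln\frac{11}{10}
+48\ln\frac{70}{61}-64\ln\frac{10}{9}\right]
=0.306\ldots>\frac{3}{10} .
\label{lowu}
\end{eqnarray}
Inserting (\ref{lows}) and (\ref{lowu}) in the average of (\ref{rep})
gives the left side of (\ref{twosided}) and completes the proof.

Now choose two energies with
\begin{eqnarray}
\sqrt{s_1}\leq\frac{\sqrt{s_2}}{2},\qquad \sqrt{s_2}\leq\frac M2 .
\label{energies}
\end{eqnarray}
We apply the upper bound in (\ref{twosided}) at $s_1$ and the lower
bound at $s_2$. The unknown constant $c$ cancels, and
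\begin{eqnarray}
\bar R(s_1)-\bar R(s_2)\geq
g\left(\frac{3}{10}s_2-\frac{16}{15}s_1\right)
\geq\frac{g\,s_2}{30}\geq0 .
\label{mono}
\end{eqnarray}
Hence the heavy contribution changes between the two energies in the
same direction as the unparticle contribution.

\section{Constraints on the unparticle couplings}

We define the observable
\begin{eqnarray}
D=\frac12\sum_{h=L,R}\left\{
\left[\bar G_h(s_1)-\bar S_h(s_1)\right]
-\left[\bar G_h(s_2)-\bar S_h(s_2)\right]\right\},
\end{eqnarray}
which vanishes in the SM. For energies satisfying (\ref{energies}),
Eqs.\ (\ref{Ubar}) and (\ref{mono}) give our main result:
\begin{eqnarray}
D\;\geq\;\int_0^{M^2}dz\,\frac{\rho_L(z)+\rho_R(z)}{2}
\left[k(z,s_1)-k(z,s_2)\right].
\label{main}
\end{eqnarray}
It holds for every $R_h$ obeying (i)--(iii), with equality when the
$R_h$ are constants. The integrand is nonnegative. Thus (\ref{main})
applies to any spin-1 spectrum, and additional light vector bosons
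cannot weaken the limit either.

For the density (\ref{rho}) we set $M=\Lambda_U$. Since
$(\lambda_L^2+\lambda_R^2)/2=\lambda_V^2+\lambda_A^2=\lambda^2$,
\begin{eqnarray}
D\geq\frac{\lambda^2n}{\Lambda_U^2}\,\phi,\qquad
\phi=f(s_1/\Lambda_U^2)-f(s_2/\Lambda_U^2)>0 ,
\label{DU}
\end{eqnarray}
where
\begin{eqnarray}
f(y)&=&\frac1w\int_{0.05}^{0.95}dx\int_0^1\frac{v^{d_U-2}\,dv}{v+xy}
\nonumber\\
&=&-\frac{\pi X_{d_U-2}}{\sin\pi d_U}\,y^{d_U-2}
+\sum_{j=0}^\infty\frac{X_j(-y)^j}{d_U-2-j} ,
\label{f}\\
X_p&=&\frac{0.95^{p+1}-0.05^{p+1}}{w(p+1)} .
\end{eqnarray}
For $1<d_U<2$, the series follows by extending the $v$ integral to
infinity and expanding the part $v>1$ in powers of $xy/v$. It continues
analytically to all $d_U>1$. At an integer $d_U=j+2$ the two poles
cancel, and the two singular terms are replaced by
$-(-y)^j(X_j\ln y+X'_j)$ with $X'_p=dX_p/dp$.

To estimate the sensitivity we assume fully polarized beams. The
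luminosity $L_i$ at $s_i$ is divided equally between $LL$ and $RR$
collisions. By (\ref{xsec}), a narrow bin of width $\delta$ contains on
average $L_is_i\delta\,G_h^2/8\pi$ events. For a large count $N$, the
variance of $\sqrt N$ is $1/4$. The estimate of $G_h$ in this bin
therefore has variance $2\pi/(L_is_i\delta)$, independent of $G_h$.

Averaging over the $2w/\delta$ bins of the two helicities gives the
variance $\pi/(wL_is_i)$ at each energy. For a fixed total
$L_{int}=L_1+L_2$, the error on $D$ is smallest when
$L_i\propto1/\sqrt{s_i}$. It is then
\begin{eqnarray}
\sigma_D=\sqrt{\frac{\pi}{wL_{int}}}
\left(\frac{1}{\sqrt{s_1}}+\frac{1}{\sqrt{s_2}}\right).
\end{eqnarray}
If the data agree with the SM, the condition
$\chi^2=(D/\sigma_D)^2<3.84$ and Eq.\ (\ref{DU}) give the $95\%$ C.L.
limit
\begin{eqnarray}
\lambda_V^2+\lambda_A^2<\frac{1.96\,\sigma_D\,\Lambda_U^2}{n\,\phi} .
\label{limit}
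\end{eqnarray}
The allowed region is a disk, so the two couplings are bounded
simultaneously and with equal strength.

We take $\Lambda_U=1$ TeV, $\sqrt{s_2}=500$ GeV and
$L_{int}=500\,\mathrm{fb}^{-1}=1.947\times10^8\,\mathrm{TeV}^2$. Then
$1.96\,\sigma_D=4.454\times10^{-3}\,\mathrm{TeV}^{-2}$ for
$\sqrt{s_1}=100$ GeV, and half of this for $\sqrt{s_1}=250$ GeV. The
limits obtained from (\ref{n}), (\ref{f}) and (\ref{limit}) are listed
in Table \ref{tab1}. They scale as $L_{int}^{-1/4}$. A gap \cite{Fox},
$z^{d_U-2}\to(z-\mu^2)^{d_U-2}$, changes $\phi$ by a relative amount of
order $\mu^2/(0.05s_1)$. This is below one percent for $\mu=1$ GeV.

The large values of $\lambda$ at $d_U\geq3$ come from the small
conventional factor $n$ and do not indicate strong coupling. For this
reason Table \ref{tab1} also lists $\kappa=\lambda\sqrt n$, which does
not depend on the normalization of $O_U^\mu$. As an example, $N_f$
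massless hidden Dirac fermions with the interaction
$(\lambda_\chi/\Lambda_U^2)(\bar e\gamma^\mu e)(\bar\chi\gamma_\mu\chi)$
have $d_U=3$ and $\kappa^2=N_f\lambda_\chi^2/12\pi^2$. The limit is
$N_f\lambda_\chi^2<0.85$.

For $d_U>3$ the leading term in $\phi$ at low energy is
$(s_2-s_1)/[(d_U-3)\Lambda_U^2]$, which dominates the nonanalytic term
in (\ref{f}). It has the form of a contact term, but (\ref{mono}) shows
that the heavy states cannot remove it. For this linear dependence the
ratio $\phi/\sigma_D$ is largest at $\sqrt{s_1}=\sqrt{s_2}/2$, which is
allowed by (\ref{energies}).

Little can be gained from a different analysis of the same events. A
constant $R_h$ satisfies our assumptions, so every valid limit must
allow for it. Take $|\lambda_L|=|\lambda_R|$ and minimize the $\chi^2$
of all bins over this constant. The result is
\begin{eqnarray}
\chi^2_{\rm all}=\frac{D^2}{\sigma_D^2}
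+\sum_{i=1,2}\frac{wL_is_i}{\pi}\,
\overline{(U_h-\bar U_h)^2}\,\Big|_{s_i} .
\end{eqnarray}
The angular variance of the power law term is $0.206$ times its squared
mean at $d_U=1.1$, and $0.034$ times at $d_U=1.5$. The second term
above is then $0.28$ and $0.08$ times the first. Using all bins could
therefore lower these two limits by only about $6\%$ and $2\%$, even if
all contact terms beyond dimension six were known to vanish.

In Table \ref{tab2} we compare our limits with earlier ones. Ref.\
\cite{Sahin} assumes that the power law extends to infinite mass and
that nothing else contributes. In that case $f$ is just the first term
of (\ref{f}), denoted by $f_\infty$, and one energy is enough:
\begin{eqnarray}
\lambda_V^2+\lambda_A^2<
\frac{1.96\,\Lambda_U^2}{n\,f_\infty(s/\Lambda_U^2)}
\sqrt{\frac{\pi}{wL_{int}\,s}},\qquad 1<d_U<2 .
\label{single}
\end{eqnarray}
This limit also allows any number of additional neutral vector
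messengers, since they only increase $G_h$. With the same luminosity
and angular cut, it matches or improves the best limits of Ref.\
\cite{Sahin}. The gain for $\lambda_A$, which comes from polarization,
is a factor of $1.25$ to $1.8$.

The limit (\ref{limit}) needs no such assumption on the heavy states.
For $d_U\leq1.5$ it is still stronger than the earlier limit on
$\lambda_A$, and it is within about $12\%$ of that on $\lambda_V$. At
$d_U=1.7$ it is weaker than both, because the signal is then closer to
a constant. Its reach in $\lambda$ exceeds the LEP single photon bound
\cite{Barger} by factors of $7$, $3$ and $2$ at $d_U=1.1$, $1.5$ and
$1.9$. Future single photon searches may reach smaller couplings if the
hidden states escape the detector, whereas (\ref{limit}) requires no
invisible final state.

The tables contain statistical errors only, as do those of Ref.\
\cite{Sahin}. Reaching these values requires control of the luminosity,
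the $Z$ couplings and the radiative corrections to about $10^{-4}$ of
the rate. Incomplete polarization $P$ does not affect (\ref{main}),
since the required cross sections follow from the four beam settings
through
\begin{eqnarray}
\sigma_h=\frac14\sum_{a,b=\pm1}\left(1+\frac{ha}{P}\right)
\left(1+\frac{hb}{P}\right)\sigma(aP,bP),
\end{eqnarray}
with $h=+1$ for $R$ and $h=-1$ for $L$. It does increase $\sigma_D$,
and the limit on $\lambda$ grows as the square root of this error.

\begin{table}[h]
\caption{Expected $95\%$ C.L. upper limits from Eq.\ (\ref{limit}) on
$\lambda=(\lambda_V^2+\lambda_A^2)^{1/2}$ and $\kappa=\lambda\sqrt n$,
for $\Lambda_U=1$ TeV, $\sqrt{s_2}=500$ GeV and
$L_{int}=500\,\mathrm{fb}^{-1}$. They hold for any heavy sector that
satisfies (i)--(iii).\label{tab1}}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$d_U$&$\sqrt{s_1}$ (GeV)&$n$&$\phi$&$\lambda$&$\kappa$\\
\hline
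1.1&100&$6.66\times10^{-2}$&3417&0.0044&0.0011\\
1.3&100&$8.16\times10^{-2}$&373&0.012&0.0035\\
1.5&100&$5.07\times10^{-2}$&83.7&0.032&0.0073\\
1.7&100&$2.45\times10^{-2}$&25.4&0.085&0.013\\
1.9&100&$1.02\times10^{-2}$&9.52&0.21&0.022\\
2.0&100&$6.33\times10^{-3}$&6.22&0.34&0.027\\
2.5&250&$4.28\times10^{-4}$&0.712&2.7&0.056\\
3.0&250&$2.01\times10^{-5}$&0.309&19&0.085\\
3.5&250&$7.22\times10^{-7}$&0.177&130&0.11\\
4.0&250&$2.12\times10^{-8}$&0.119&940&0.14\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{Comparison of upper limits for $\Lambda_U=1$ TeV. All
M{\o}ller entries use $500\,\mathrm{fb}^{-1}$ in total. For Ref.\
\cite{Sahin} and Eq.\ (\ref{single}) we give the best value among
$\sqrt s=100$, $300$ and $500$ GeV. The LEP bounds $0.026$, $0.032$ and
$0.057$ of Ref.\ \cite{Barger} are normalized to $m_Z$ and have been
multiplied by $(\Lambda_U/m_Z)^{d_U-1}$.\label{tab2}}
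\begin{ruledtabular}
\begin{tabular}{cccccc}
&\multicolumn{3}{c}{No contact terms}&Unknown contact terms&LEP\\
$d_U$&$|\lambda_V|$ \cite{Sahin}&$|\lambda_A|$ \cite{Sahin}
&$\lambda$, Eq.\ (\ref{single})&$\lambda$, Eq.\ (\ref{limit})
&$\lambda$ \cite{Barger}\\
\hline
1.1&0.004&0.007&0.0039&0.0044&0.033\\
1.3&0.012&0.017&0.010&0.012&--\\
1.5&0.029&0.035&0.026&0.032&0.11\\
1.7&0.047&0.055&0.044&0.085&--\\
1.9&--&--&0.053&0.21&0.49\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{Georgi} H. Georgi, Phys. Rev. Lett. {\bf 98}, 221601 (2007).
\bibitem{Georgi2} H. Georgi, Phys. Lett. B {\bf 650}, 275 (2007).
\bibitem{BZ} T. Banks and A. Zaks, Nucl. Phys. B {\bf 196}, 189 (1982).
\bibitem{Cheung} K. Cheung, W.-Y. Keung and T.-C. Yuan,
Phys. Rev. Lett. {\bf 99}, 051803 (2007).
\bibitem{Stephanov} M. A. Stephanov, Phys. Rev. D {\bf 76}, 035008
(2007).
\bibitem{Sahin} \.{I}. \c{S}ahin and B. \c{S}ahin, arXiv:0711.1665.
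\bibitem{Ozansoy} K. O. Ozansoy, arXiv:0809.4872.
\bibitem{Liao} Y. Liao, Phys. Rev. D {\bf 76}, 056006 (2007).
\bibitem{Astro} H. Davoudiasl, Phys. Rev. Lett. {\bf 99}, 141301
(2007); A. Freitas and D. Wyler, JHEP {\bf 12}, 033 (2007).
\bibitem{Fox} P. J. Fox, A. Rajaraman and Y. Shirman,
Phys. Rev. D {\bf 76}, 075004 (2007).
\bibitem{Barger} V. Barger, Y. Gao, W.-Y. Keung, D. Marfatia and
V. N. \c{S}eno\u{g}uz, arXiv:0801.3771.
\bibitem{GIR} B. Grinstein, K. Intriligator and I. Z. Rothstein,
arXiv:0801.1140.
\bibitem{Mack} G. Mack, Commun. Math. Phys. {\bf 55}, 1 (1977).
\bibitem{Contino} R. Contino, K. Max and R. K. Mishra,
arXiv:2012.08537.
\bibitem{Adams} A. Adams, N. Arkani-Hamed, S. Dubovsky, A. Nicolis and
R. Rattazzi, JHEP {\bf 10}, 014 (2006).
\bibitem{Fuks} B. Fuks, Y. Liu, C. Zhang and S.-Y. Zhou,
arXiv:2009.02212.
\bibitem{Roy} S. M. Roy, Phys. Lett. B {\bf 36}, 353 (1971).
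\bibitem{BRR} B. Bellazzini, M. Riembau and F. Riva, arXiv:2112.12561.
For two-sided bounds on individual coefficients see A. J. Tolley,
Z.-Y. Wang and S.-Y. Zhou, arXiv:2011.02400, and S. Caron-Huot and
V. Van Duong, arXiv:2011.02957.
\bibitem{Polarized} D. Choudhury, F. Cuypers and A. Leike,
Phys. Lett. B {\bf 333}, 531 (1994); A. A. Pankov and N. Paver,
arXiv:hep-ph/0209058.
\bibitem{Froissart} M. Froissart, Phys. Rev. {\bf 123}, 1053 (1961);
A. Martin, Phys. Rev. {\bf 129}, 1432 (1963).
\bibitem{JW} M. Jacob and G. C. Wick, Ann. Phys. (N.Y.) {\bf 7}, 404
(1959).
\end{thebibliography}

\end{document}
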